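\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\zd}{\zeta^{\rm des}}

\begin{document}
\baselineskip 16pt

\title[Desingularization via Jensen's integral]{Desingularization of multiple zeta-functions via Jensen's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11M41}
\keywords{Multiple zeta-function, desingularization, Jensen's integral, Bernoulli numbers}

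\begin{abstract}
We give a short proof of the theorem of Furusho, Komori, Matsumoto and Tsumura that the desingularized multiple zeta-function is entire and equals an explicit finite combination of shifted multiple zeta-functions. The proof covers every depth and all complex parameters with positive real parts. It rests on one residue calculation in one variable. After a Mellin transform, the sum of the residues becomes the finite combination, and the contour integral becomes an integral which converges on the whole space. The values at non-positive integers can be read off from the same integral.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix $r\geqslant1$ and $\gamma=(\gamma_1,\ldots,\gamma_r)\in\C^r$ with $\Re\gamma_j>0$ for all $j$. The {\bf multiple zeta-function of the generalized Euler-Zagier type} is the series
\begin{equation}\label{series}
\zeta_r(s;\gamma)=\sum_{n_1,\ldots,n_r\geqslant1}\ \prod_{j=1}^r(\gamma_1n_1+\cdots+\gamma_jn_j)^{-s_j},
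\end{equation}
where $s=(s_1,\ldots,s_r)$ has sufficiently large real parts and the powers take their principal values. It has a meromorphic continuation to $\C^r$ (Essouabri \cite{Ess}, Matsumoto \cite[Theorem 1]{Mat}). The case $\gamma=(1,\ldots,1)$, in which we drop $\gamma$ from the notation, was also treated by Zhao \cite{Zhao} and by Akiyama, Egami and Tanigawa \cite{AET}. The latter authors determined the singular hyperplanes, of which there are infinitely many when $r\geqslant2$.

Furusho, Komori, Matsumoto and Tsumura \cite{FKMT1} defined the desingularization $\zd_r(s;\gamma)$ of \eqref{series} as a limit of Hankel integrals. They proved that the limit exists and is entire \cite[Theorem 3.4]{FKMT1}. Their main theorem \cite[Theorem 3.8]{FKMT1} identifies it with a finite combination of shifts of \eqref{series} with polynomial coefficients. For instance, $\zd_1(s)=(1-s)\zeta(s)$ and
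\begin{align*}
\zd_2(s_1,s_2)&=(s_1-1)(s_2-1)\zeta_2(s_1,s_2)+s_2(s_2+1-s_1)\zeta_2(s_1-1,s_2+1)\\
&\quad-s_2(s_2+1)\zeta_2(s_1-2,s_2+2).
\end{align*}
In particular, all the singularities of the individual terms cancel.

Their proof has three parts. First, a majorant for the Hankel integrands is constructed, so that the limit may be taken under the integral sign. Secondly, the apparent poles at $s_j=1,2,\ldots$ are removed. Thirdly, the integral is expanded into a sum over pairs of subsets of $\{1,\ldots,r\}$ and an auxiliary multi-index, and the coefficients are summed again into a product. The sequel \cite{FKMT2} extends the results to more general series, and its proof of entireness relies on the same majorant. The later work of Komiyama \cite{Kom} and of Komiyama and Shinohara \cite{KS} quotes the results from \cite{FKMT1}. This suggests the following problem.

\begin{problem}
Is there an expression for the finite combination from which its entireness is evident?
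\end{problem}

For $r=1$ an answer is given by Jensen's classical formula
\begin{equation}\label{jensen}
(s-1)\zeta(s)=\frac{\pi}{2}\int_{-\infty}^{\infty}\frac{(\frac12+ix)^{1-s}}{\cosh^2\pi x}\,dx\qquad(s\in\C);
\end{equation}
see Lindel\"of \cite{Lin}, and Johansson and Blagouchine \cite[Theorem 1]{JB} for a proof by residues. The same kernel was applied to Barnes' multiple zeta-function by Ruijsenaars \cite{Rui}, and to the Arakawa-Kaneko zeta-function by Wakhare and Vignat \cite{WV}. Both of these have a single variable $s$. We will show that, in general,
\begin{equation}\label{intro-int}
\zd_r(s;\gamma)=\frac{1}{(2\pi i)^r}\int_{L^r}\prod_{j=1}^r(\gamma_1z_1+\cdots+\gamma_jz_j)^{-s_j}\,\frac{\pi^2z_j\,dz_j}{\sin^2\pi z_j}\qquad(s\in\C^r),
\end{equation}
where $L$ is the boundary of a narrow sector containing the positive integers.

This shortens all three parts of the proof. The expression whose limit defines $\zd_r$ turns out to be an exact average of the integrals \eqref{intro-int} over parameters near $\gamma$, so the limit exists by continuity. The integral has no gamma factors and its kernel decays exponentially, so there are no poles to remove. Finally, the coefficients of the finite combination come from a single substitution, with no sums over subsets. In this last part we start from the same Mellin integral and the same exponential series as \cite{FKMT1}; the saving comes from leaving the product unexpanded.

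No result of \cite{FKMT1} or \cite{FKMT2} is assumed. The meromorphic continuation of \eqref{series} is needed only to give a meaning to the individual terms of the combination outside their region of convergence.

Section \ref{sec-kernel} contains the residue calculation. In Section \ref{sec-des} we prove \eqref{intro-int} together with the entireness (Theorem \ref{T-entire}), the formula for the values at non-positive integers (Theorem \ref{T-values}), and the main theorem (Theorem \ref{T-main}). Section \ref{sec-ex} gives some examples of the use of \eqref{intro-int}.

\section{Jensen's kernel and Bernoulli numbers}\label{sec-kernel}

In this section we write one function both as a series and as an integral of exponentials. We denote by $\N$ and $\N_0$ the sets of positive and of non-negative integers. The Bernoulli numbers are given by $y/(e^y-1)=\sum_{n\geqslant0}B_ny^n/n!$. As in \cite{FKMT1}, we consider the meromorphic function
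\begin{equation}\label{def-E}
E(y)=\frac{d}{dy}\,\frac{y}{e^y-1}=\frac{(1-y)e^y-1}{(e^y-1)^2},
\end{equation}
whose Taylor series at the origin is $\sum_{n\geqslant0}B_{n+1}y^n/n!$.

\begin{definition}
Put $\alpha=\max_j|\arg\gamma_j|$ and fix $\theta$ with $0<\theta<\pi/2-\alpha$. Let $L$ be the positively oriented boundary of the sector
\[
S=\{\tfrac12+\rho e^{i\varphi}\mid\rho\geqslant0,\ |\varphi|\leqslant\theta\},
\]
and define a complex measure on $L$ by
\[
d\mu(z)=\frac{1}{2\pi i}\,\frac{\pi^2z}{\sin^2\pi z}\,dz.
\]
\end{definition}

Since $|\sin\pi z|^2=\sin^2(\pi\Re z)+\sinh^2(\pi\Im z)$, the density of $\mu$ is continuous on $L$ and decays exponentially in $|z|$. Every $z\in S$ satisfies $|z|\geqslant\frac12$ and $|\arg z|\leqslant\theta$. Hence, with $\delta=\cos(\alpha+\theta)>0$,
\begin{equation}\label{positive}
\Re(yz)\geqslant\delta|y||z|\qquad(z\in S,\ |\arg y|\leqslant\alpha).
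\end{equation}

\begin{lemma}\label{L-residue}
For $y\neq0$ with $|\arg y|\leqslant\alpha$,
\begin{equation}\label{key}
E(y)=\sum_{n=1}^\infty(1-ny)e^{-ny}=\int_Le^{-zy}\,d\mu(z).
\end{equation}
\end{lemma}

\begin{proof}
The first equality is the derivative of $y/(e^y-1)=\sum_{n\geqslant1}ye^{-ny}$. Near $n\in\N$ we have $\pi^2/\sin^2\pi z=(z-n)^{-2}+O(1)$, so the residue of $\pi^2ze^{-zy}/\sin^2\pi z$ at $n$ is $(1-ny)e^{-ny}$. Apply the residue theorem to the triangle $S\cap\{\Re z\leqslant N+\frac12\}$, where $N\in\N$. On its vertical side $|\sin\pi z|\geqslant1$, so by \eqref{positive} this side contributes $O(N^2e^{-\delta|y|N})$. Letting $N\to\infty$ gives the second equality.
\end{proof}

\section{Desingularized multiple zeta-functions}\label{sec-des}

From now on $z$ and $t$ denote $r$-tuples, and $d\mu(z)=d\mu(z_1)\cdots d\mu(z_r)$. We use multi-index notation: $tw=(t_jw_j)_j$, $t\cdot w=\sum_jt_jw_j$, $w^{-s}=\prod_jw_j^{-s_j}$, and
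\[
(s)_l=\prod_{j=1}^rs_j(s_j+1)\cdots(s_j+l_j-1)\qquad(l\in\N_0^r).
\]
Put
\[
w_j(z)=\gamma_1z_1+\cdots+\gamma_jz_j,\qquad y_j=\gamma_j(t_j+\cdots+t_r).
\]
Then $\zeta_r(s;\gamma)=\sum_{n\in\N^r}w(n)^{-s}$, and
\begin{equation}\label{dual}
z_1y_1+\cdots+z_ry_r=t\cdot w(z).
\end{equation}
When all $\Re s_j>0$, we write
\[
\M[f]=\int_{(0,\infty)^r}f(t)\prod_{j=1}^r\frac{t_j^{s_j-1}\,dt_j}{\Gamma(s_j)}
\]
for the normalized Mellin transform. Euler's integral for the gamma function gives
\begin{equation}\label{euler}
\M\bigl[(tw)^le^{-t\cdot w}\bigr]=(s)_l\,w^{-s}\qquad(l\in\N_0^r,\ \Re w_1,\ldots,\Re w_r>0).
\end{equation}

\begin{definition}[{\cite[Definition 3.1]{FKMT1}}]\label{D-des}
For real $c>0$ with $c\neq1$, put
\begin{align*}
E_c(y)&=\frac{1}{c-1}\Bigl(\frac{c}{e^{cy}-1}-\frac{1}{e^y-1}\Bigr),\\
Z_c(s)&=\int_{\mathcal{C}^r}\prod_{j=1}^rE_c(y_j)\,\frac{t_j^{s_j-1}\,dt_j}{(e^{2\pi is_j}-1)\Gamma(s_j)}.
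\end{align*}
The Hankel contour $\mathcal{C}$ comes from $+\infty$ with argument $0$, circles the origin at a small distance $\varepsilon$, and returns with argument $2\pi$. The {\bf desingularized multiple zeta-function} is $\zd_r(s;\gamma)=\lim_{c\to1}Z_c(s)$.
\end{definition}

For fixed $c$, the contour may be collapsed in the usual way. Indeed, $E_c$ is regular at $0$, has its poles on the imaginary axis, and decays exponentially as $\Re y\to+\infty$. So if $\varepsilon$ is small and each $t_k$ lies within $\varepsilon$ of $[0,\infty)$, then every $E_c(y_j)$ is holomorphic and bounded, and $E_c(y_1)$ decays exponentially in $|t_1|+\cdots+|t_r|$. Thus $Z_c$ is meromorphic on $\C^r$ and independent of $\varepsilon$, and letting $\varepsilon\to0$ gives
\begin{equation}\label{collapse}
Z_c(s)=\M\Bigl[\prod_{j=1}^rE_c(y_j)\Bigr]\qquad(\Re s_1,\ldots,\Re s_r>0).
\end{equation}

\begin{theorem}\label{T-entire}
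Each $Z_c$ is entire, and the limit in Definition \ref{D-des} exists locally uniformly on $\C^r$. It is the entire function given by the absolutely convergent integral
\begin{equation}\label{integral}
\zd_r(s;\gamma)=\int_{L^r}w(z)^{-s}\,d\mu(z)\qquad(s\in\C^r).
\end{equation}
\end{theorem}

\begin{proof}
For $\lambda\in(0,\infty)^r$, put
\[
J(s,\lambda)=\int_{L^r}w(\lambda z)^{-s}\,d\mu(z).
\]
By \eqref{positive}, we have
\begin{equation}\label{lower}
\Re w_j(\lambda z)\geqslant\tfrac12\delta\lambda_1|\gamma_1|\qquad(z\in L^r,\ 1\leqslant j\leqslant r).
\end{equation}
So $w(\lambda z)^{-s}$ grows at most polynomially in $z$, locally uniformly in $(s,\lambda)$. Since $\mu$ decays exponentially, $J$ converges absolutely, is continuous in $(s,\lambda)$, and is entire in $s$.

Let $t\in(0,\infty)^r$ and all $\Re s_j>0$. The integral in \eqref{key}, together with \eqref{dual}, gives
\[
\prod_{j=1}^rE(\lambda_jy_j)=\int_{L^r}e^{-t\cdot w(\lambda z)}\,d\mu(z).
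\]
Applying \eqref{euler} with $l=0$, we obtain
\begin{equation}\label{mellin}
\M\Bigl[\prod_{j=1}^rE(\lambda_jy_j)\Bigr]=J(s,\lambda).
\end{equation}
By \eqref{def-E}, the derivative of $x/(e^{xy}-1)$ with respect to $x$ is $E(xy)$. Hence $E_c(y)=(c-1)^{-1}\int_1^cE(xy)\,dx$, and \eqref{collapse} and \eqref{mellin} yield
\begin{equation}\label{average}
Z_c(s)=\frac{1}{(c-1)^r}\int_1^c\!\cdots\!\int_1^cJ(s,\lambda)\,d\lambda_1\cdots d\lambda_r.
\end{equation}
Both changes in the order of integration are justified by Fubini's theorem. Indeed, $\mu$ has finite total variation, and \eqref{lower} bounds $|e^{-t\cdot w(\lambda z)}|$ by $\exp(-\frac12\delta\lambda_1|\gamma_1|\sum_jt_j)$.

The right-hand side of \eqref{average} is entire, so by the identity theorem $Z_c$ is entire and \eqref{average} holds on $\C^r$. As $c\to1$, this average of the continuous function $J$ tends locally uniformly to $J(s,(1,\ldots,1))$, which is the integral in \eqref{integral}.
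\end{proof}

At non-positive integers the integrand of \eqref{integral} is a polynomial. This gives the following result, which is \cite[Theorem 3.7]{FKMT1}. It is not needed for the main theorem.

\begin{theorem}\label{T-values}
For $k\in\N_0^r$, the value $\zd_r(-k;\gamma)$ is obtained from the polynomial $\prod_j(\gamma_1z_1+\cdots+\gamma_jz_j)^{k_j}$ by replacing each monomial $z_1^{n_1}\cdots z_r^{n_r}$ with $\prod_{j=1}^r(-1)^{n_j}B_{n_j+1}$. Moreover, near $t=0$,
\[
\sum_{k\in\N_0^r}\zd_r(-k;\gamma)\prod_{j=1}^r\frac{(-t_j)^{k_j}}{k_j!}=\prod_{j=1}^rE(y_j).
\]
\end{theorem}

\begin{proof}
Since $\mu$ decays exponentially, the integral in \eqref{key} is holomorphic near $y=0$, and hence equals $E(y)$ there. Comparing Taylor coefficients, we find that the $n$th moment of $\mu$ is $(-1)^nB_{n+1}$. So \eqref{integral} gives the first assertion. The second is the Taylor expansion of $\prod_jE(y_j)=\int_{L^r}e^{-t\cdot w(z)}d\mu(z)$ at $t=0$.
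\end{proof}

So far we have used only the integral in \eqref{key}. The series in \eqref{key} gives the main theorem. Following \cite{FKMT1}, define integers $a_{l,m}$ by
\begin{equation}\label{def-G}
\G(u,v)=\prod_{j=1}^r\Bigl(1-(u_jv_j+\cdots+u_rv_r)(v_j^{-1}-v_{j-1}^{-1})\Bigr)=\sum_{l,m}a_{l,m}u^lv^m,
\end{equation}
where $v_0^{-1}=0$. The sum runs over finitely many $l\in\N_0^r$ and $m\in\Z^r$. Since $\G$ is homogeneous of degree $0$ in $v$, only those $m$ with $m_1+\cdots+m_r=0$ occur.

\begin{theorem}[{\cite[Theorem 3.8]{FKMT1}}]\label{T-main}
As meromorphic functions on $\C^r$,
\begin{equation}\label{main}
\zd_r(s;\gamma)=\sum_{l,m}a_{l,m}\,(s)_l\,\zeta_r(s+m;\gamma).
\end{equation}
Thus all singularities of the sum on the right are removable, and after their removal \eqref{main} holds at every $s\in\C^r$.
\end{theorem}

\begin{proof}
Let $n\in\N^r$, and write $w=w(n)$ and $w_0=0$. Then
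\[
n_jy_j=(t_j+\cdots+t_r)(w_j-w_{j-1}),
\]
so $\prod_j(1-n_jy_j)$ is the value of \eqref{def-G} at $u_j=t_jw_j$, $v_j=w_j^{-1}$. Therefore the series in \eqref{key}, together with \eqref{dual}, gives
\begin{equation}\label{expand}
\prod_{j=1}^rE(y_j)=\sum_{n\in\N^r}\sum_{l,m}a_{l,m}\,w^{-m}(tw)^le^{-t\cdot w}\qquad(t\in(0,\infty)^r).
\end{equation}
Take all $\Re s_j>0$ so large that $\Re s_j+m_j>1$ for every $m$ which occurs, and apply $\M$. The left-hand side becomes $\zd_r(s;\gamma)$, by \eqref{mellin} and \eqref{integral}. By \eqref{euler}, the general term on the right becomes $a_{l,m}(s)_l\,w^{-s-m}$, and summing over $n$ gives \eqref{main}.

To justify the termwise integration, note that $|\arg w_j|\leqslant\alpha$, so $\Re w_j\geqslant\delta|w_j|$. The integral of the absolute value of each term is therefore $O(\prod_j|w_j|^{-\Re s_j-m_j})$. This is summable over $n$, because $|w_j|\geqslant n_j\Re\gamma_j$.

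By the identity theorem, \eqref{main} extends to $\C^r$. Its left-hand side is entire by Theorem \ref{T-entire}, and the last assertion follows.
\end{proof}

\begin{remark}
The iterated residue of the integrand of \eqref{intro-int} at $n\in\N^r$ is
\[
\frac{\partial^r}{\partial z_1\cdots\partial z_r}\bigl(z_1\cdots z_r\,w(z)^{-s}\bigr)\Big|_{z=n}.
\]
Differentiating $w(z)^{-s}=\M[\prod_je^{-z_jy_j}]$ under the integral sign shows that this is the transform of the $n$th term of \eqref{expand}. So the finite combination \eqref{main} is the sum of the residues of an integral which converges for all $s$. This explains why its singularities cancel.
\end{remark}

\section{Examples}\label{sec-ex}

Throughout this section $\gamma=(1,\ldots,1)$.

\begin{example}
For $r=1$ we have $\G=1-u_1$, so Theorems \ref{T-entire} and \ref{T-main} say that $(1-s)\zeta(s)=\int_Lz^{-s}d\mu(z)$. Opening $L$ out to the line $\Re z=\frac12$, traversed downwards, we recover \eqref{jensen}. At $s=1$ we get $\int_Lz^{-1}d\mu(z)=-1$.
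\end{example}

\begin{example}
Recall the elementary identity
\[
\sum_{\sigma\in\mathfrak{S}_r}\prod_{j=1}^r\frac{1}{z_{\sigma(1)}+\cdots+z_{\sigma(j)}}=\frac{1}{z_1\cdots z_r},
\]
which follows by induction on grouping the terms according to $\sigma(r)$. The measure on $L^r$ is symmetric in the variables, so integration gives
\[
\zd_r(1,\ldots,1)=\frac{(-1)^r}{r!}.
\]
Similarly, the sum of $z_1/(z_1+z_2)$ and $z_2/(z_1+z_2)$ is $1$, whence $\zd_2(-1,1)=B_1^2/2=1/8$. The values $\zd_2(1,1)=1/2$ and $\zd_2(-1,1)=1/8$ agree with those listed at the end of \cite{FKMT1}.
\end{example}

\begin{example}
Let $r\geqslant2$ and $k\in\N_0$. Expanding $w_r^k=(w_{r-1}+z_r)^k$ in \eqref{integral} by the binomial theorem, we obtain
\[
\zd_r(s_1,\ldots,s_{r-1},-k)=\sum_{\nu=0}^k\binom{k}{\nu}\zd_{r-1}(s_1,\ldots,s_{r-2},s_{r-1}-k+\nu)\,\zd_1(-\nu).
\]
This recurrence is due to Komiyama \cite{Kom}; see also \cite[Section 1.2]{KS}.
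\end{example}

\end{document}
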